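# The weak (1,1) inequality for operator-valued singular integrals by a fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Parcet and Cadilhac that Calderón–Zygmund operators are of weak type (1,1) on functions with values in a semifinite von Neumann algebra. The kernel may take values in the relative commutant. The proof uses no martingales and no Cuculescu projections, and the decomposition has no off-diagonal part. From the operator we build a substochastic matrix $P$, and we solve $h=f+P(h-t)_+$ by the contraction principle. The inequality then follows from the functional calculus of the single positive operator $h$.

## 1. Introduction

### The theorem

Let $\widetilde{\mathcal M}$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $\mathcal M$ be a von Neumann subalgebra on which $\tau$ is semifinite. Put
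$$\mathcal C=\mathcal M'\cap\widetilde{\mathcal M},\qquad \mathcal N=L_\infty(\mathbb R^n)\overline\otimes\mathcal M,\qquad \widetilde{\mathcal N}=L_\infty(\mathbb R^n)\overline\otimes\widetilde{\mathcal M}.$$
All the natural traces are denoted by $\tau$, and $d_t(F)=\tau(1_{(t,\infty)}(|F|))$. Fix $0<\gamma\le1$. Constants implied by $\lesssim$ depend only on $n$ and $\gamma$.

A *Calderón–Zygmund operator* is a bounded linear map $T:L_2(\mathcal N)\to L_2(\widetilde{\mathcal N})$ such that $T(fb)=(Tf)b$ for $b\in\mathcal M$, and
$$Tf(x)=\int k(x,y)f(y)\,dy$$
for compactly supported $f$ and almost every $x\notin\operatorname{supp}f$. The kernel $k$ is weak\* measurable, takes values in $\mathcal C$, and satisfies
$$\|k(x,y)\|\le\frac1{|x-y|^n},\qquad \|k(x,z)-k(x,y)\|\le\frac{|z-y|^\gamma}{|x-y|^{n+\gamma}}\quad\text{if }|x-y|\ge2|z-y|.\tag{1}$$
As in [1], $|x|$ is the sup norm. In view of the size bound, another norm would only change the constants.

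This definition includes the operators of [1]. Those are limits of truncated integral operators plus multiplication by a bounded function [1, Remark 1.6], so they commute with right multiplication by $\mathcal M$. Smoothness in the first variable, which is also assumed in [1], will not be needed.

**Theorem 1** ([13]; [1, Theorem 1.5]). *Every Calderón–Zygmund operator satisfies*
$$\sup_{t>0}\,t\,d_t(Tf)\le c_{n,\gamma}\,(1+\|T\|)\,\|f\|_1,\qquad f\in L_1(\mathcal N).$$

Here $\|T\|$ is the $L_2$ operator norm, whose normalisation is implicit in [1]. As usual, the inequality is proved on $L_1(\mathcal N)\cap\mathcal N$, and $T$ is extended by density.

### Previous proofs

Parcet [13] introduced a noncommutative Calderón–Zygmund decomposition based on Cuculescu's projections [5]. He controlled its off-diagonal good part by a pseudo-localisation theorem. Cadilhac [1] shortened that proof and stated the theorem for $\mathcal C$-valued kernels.

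The simplest proof I know of is due to Cadilhac, Conde-Alonso and Parcet [2]; see also Hong, Lai and Xu [7]. It is written for scalar kernels, needs only an $L_2$-Hörmander condition, and avoids pseudo-localisation. It has five steps.

1. Run Cuculescu's recursion along the dyadic martingale of $f$.
2. Use its commutation relations to write $f=g+b_{\rm d}+b_{\rm off}$, and estimate $g$.
3. Remove the supremum of the dilated stopping projections.
4. Estimate $b_{\rm d}$ cube by cube.
5. Estimate $b_{\rm off}$. The $L_1$ norms of its pieces cannot be summed, so this takes a separate factorisation argument with an operator Hölder inequality.

The recent papers [8, 9, 11] treat other kernel conditions or other spaces, and they build on the same decomposition.

### What is new

The proof is new; the theorem is not. Here is the argument for a scalar kernel, after $T$ has been replaced by a finite matrix $A$.

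A geometric series produces a matrix $P$ with nonnegative entries and column sums less than $1$ such that
$$|A(I-P)|\le KP\quad\text{entrywise},\qquad K=K(n,\gamma).$$
Given $f\ge0$, solve $h=f+P(h-t)_+$, and put $g=\min(h,t)$ and $u=(h-t)_+$. Then
$$f=g+(I-P)u,\qquad \tau(g)\le\tau(f).$$
The image $A(I-P)u$ of the bad part is dominated by $KPu$. Moreover $Pu\le h$, and $h=g$ on the spectral projection $\{h\le t\}$. So on this projection *the image of the bad part is dominated by the good part*.

The five steps above are thus replaced by one geometric series and one use of Banach's fixed point theorem. The simplification lies in three places.

- There is one spectral projection, in place of a recursively defined family and its dilates.
- The bad part is estimated by the triangle inequality alone, in the single line (9). Nothing corresponds to step 5 or to pseudo-localisation.
- The kernel bounds enter through one elementary $L_2$ estimate, (6), which involves neither $f$ nor $t$.

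**Sources of the ideas.** For scalar functions, the equation for $h$ is a discrete obstacle problem, familiar from the filling scheme [3] and the divisible sandpile [10]. Ouyang, Spector and Stockdale [12] used an obstacle problem in place of the Calderón–Zygmund decomposition for the Riesz transform $R$ on scalar functions. There $(-\Delta)^{1/2}$ plays the role of $I-P$, and the point is that $R(-\Delta)^{1/2}$ is local. Our geometric series is Rubio de Francia's iteration [14], and (6) is a version of the classical estimate for molecules [4]. To my knowledge, the new points are the construction of $P$ from a general operator, with domination replacing locality, and the use of the equation for operator-valued functions.

## 2. Tools and a matrix version

Besides Hölder's inequality and the spectral theorem, we use two standard facts.

First, for measurable operators $F,G$, a projection $e$, and $s,t>0$, one has [6]
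$$d_{s+t}(F+G)\le d_s(F)+d_t(G),\qquad d_t(F)\le t^{-q}\|F\|_q^q\ \ (q=1,2),\qquad d_t(eF),\,d_t(Fe)\le\tau(e).\tag{2}$$

Second, there is a trace-preserving conditional expectation $\mathcal E:\widetilde{\mathcal M}\to\mathcal M$. It is positive, $\mathcal M$-bimodular, and contractive on $L_1$ and $L_2$ [15, Section V.2].

Let $\mathcal Z\subset\mathcal C$ be the centre of $\mathcal M$. For $c\in\mathcal C$ put $[c]=\mathcal E|c|$. By bimodularity, $[c]\in\mathcal Z_+$. We have
$$\|cb\|_1=\tau([c]b)\quad(b\in L_1(\mathcal M)_+),\qquad\quad \|[c]b\|_2\le\|cb\|_2\quad(b\in L_2(\mathcal M)).\tag{3}$$
The first relation holds because $|cb|=|c|b$, and the second because $[c]b=\mathcal E(|c|b)$. For scalar kernels one may read $\mathbb C$ for $\mathcal C$ and $\mathcal Z$, and $|c|$ for $[c]$.

Let $\Lambda\subset\mathbb Z^n$ be a finite set with counting measure. Matrices act on functions on $\Lambda$ by $Af(x)=\sum_y a(x,y)f(y)$. We prove the following statement, from which Theorem 1 follows by averaging over small cubes (Section 6).

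**Theorem 2.** *Let $A=(a(x,y))_{x,y\in\Lambda}$ have entries in $\mathcal C$. Assume that*

- **(A1)** $\|Af\|_2\le\|f\|_2$ *for all* $f:\Lambda\to L_2(\mathcal M)$;
- **(A2)** $\|a(x,y)\|\le(1+|x-y|)^{-n}$;
- **(A3)** $\|a(x,z)-a(x,y)\|\le|z-y|^\gamma|x-y|^{-n-\gamma}$ *if* $|x-y|\ge4|z-y|>0$.

*Then $t\,d_t(Af)\lesssim\|f\|_1$ for all $t>0$ and $f:\Lambda\to L_1(\mathcal M)\cap L_2(\mathcal M)$.*

## 3. The matrix $P$

**Lemma 3.** *There are a matrix $P=(p(x,y))$ with entries in $\mathcal Z_+$ and a number $\rho<1$ such that*
$$\sum_x p(x,y)\le\rho\qquad(y\in\Lambda),\tag{4}$$
*and the entries $r(x,y)\in\mathcal C$ of $A(I-P)$ satisfy*
$$\|r(x,y)b\|_1\le K\,\tau(p(x,y)b)\qquad(b\in L_1(\mathcal M)_+).\tag{5}$$
*The constant $K$ depends only on $n$ and $\gamma$.*

The number $\rho$ may depend on $A$ and $\Lambda$. It does not enter the final bound.

*Proof.* We construct each column separately. Fix $y$ and put
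$$D\varphi(x)=\sum_z\big(a(x,z)-a(x,y)\big)\varphi(z)=A\varphi(x)-a(x,y)\sum_z\varphi(z).$$
Let $S_0=\{y\}$ and $S_j=\{x\in\Lambda:2^{j-1}\le|x-y|<2^j\}$ for $j\ge1$, so that $\#S_j\lesssim2^{jn}$. Define
$$\|\varphi\|_*=\sum_j2^{j(n+\gamma)/2}\,\|1_{S_j}\varphi\|_2 .$$
We claim that, for some $K=K(n,\gamma)$,
$$\|D\varphi\|_*\le\tfrac K2\|\varphi\|_*\qquad(\varphi:\Lambda\to L_2(\mathcal M)).\tag{6}$$

It suffices to take $\varphi$ supported in one $S_j$, with $\|\varphi\|_2=1$. Then $\sum_z\|\varphi(z)\|_2\lesssim2^{jn/2}$. If $i\le j+2$, then (A1) and (A2) give
$$\|1_{S_i}D\varphi\|_2\lesssim1+2^{in/2}\,2^{-in}\,2^{jn/2}\lesssim2^{(j-i)n/2}.$$
If $i\ge j+3$, then (A3) gives
$$\|1_{S_i}D\varphi\|_2\lesssim2^{in/2}\,2^{j\gamma-i(n+\gamma)}\,2^{jn/2}=2^{(j-i)(n/2+\gamma)}.$$
In both cases
$$2^{i(n+\gamma)/2}\|1_{S_i}D\varphi\|_2\lesssim2^{-|i-j|\gamma/2}\,\|\varphi\|_*.$$
Summing over $i$ proves (6).

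Now define functions $\sigma_l:\Lambda\to\mathcal Z_+$ by
$$\sigma_0(x)=K^{-1}[a(x,y)],\qquad\sigma_{l+1}(x)=K^{-1}[D\sigma_l(x)].$$
For $b\in L_2(\mathcal M)$, (3) and (6) give
$$\|\sigma_{l+1}b\|_*\le K^{-1}\|D(\sigma_lb)\|_*\le\tfrac12\|\sigma_lb\|_*.$$
Since $\Lambda$ is finite, taking the supremum over $\|b\|_2\le1$ shows that $\|\sigma_l(x)\|=O(2^{-l})$. We may therefore put
$$\sigma=\sum_{l\ge0}\sigma_l,\qquad m=\sum_x\sigma(x)\in\mathcal Z_+,\qquad p(x,y)=\sigma(x)(1+m)^{-1}.$$

The column sum is $m(1+m)^{-1}\le\|m\|/(1+\|m\|)<1$. There are finitely many columns, so (4) holds. Finally,
$$r(x,y)=a(x,y)-A\sigma(x)(1+m)^{-1}=\Big(a(x,y)-\sum_{l\ge0}D\sigma_l(x)\Big)(1+m)^{-1}.$$
Apply the triangle inequality, and then (3) with the positive operator $(1+m)^{-1}b$. This gives
$$\|r(x,y)b\|_1\le K\sum_{l\ge0}\tau\big(\sigma_l(x)(1+m)^{-1}b\big)=K\,\tau(p(x,y)b).\qquad\square$$

Since the entries of $P$ are central and positive, (4) implies that for $v:\Lambda\to L_1(\mathcal M)_+$,
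$$Pv\ge0\quad\text{and}\quad\tau(Pv)\le\tau(v).\tag{7}$$

## 4. The fixed point

**Lemma 4.** *For every $f:\Lambda\to L_2(\mathcal M)_+$ and $t>0$ there is $h:\Lambda\to L_2(\mathcal M)_+$ with*
$$h=f+P(h-t)_+.$$

*Proof.* We first recall why $h\mapsto(h-t)_+$ is $1$-Lipschitz on $L_2(\mathcal M)_+$. Write $h=u+g$ with $u=(h-t)_+$ and $g=\min(h,t)$. Then $ug=tu$, and $u\in L_1$ because $u\le h^2/t$. Decompose $h'=u'+g'$ in the same way. Then
$$\tau\big((u-u')(g-g')\big)=\tau\big(u(t-g')\big)+\tau\big(u'(t-g)\big)\ge0,$$
and hence $\|u-u'\|_2\le\|h-h'\|_2$.

Suppose that $\sum_x\|p(x,y)\|<1$ for every $y$, as is the case when $P$ is scalar. Then $P$ is a strict contraction for the norm $\sum_x\|v(x)\|_2$. So $h\mapsto f+P(h-t)_+$ is a strict contraction of the closed cone of functions $\Lambda\to L_2(\mathcal M)_+$, and Banach's theorem gives a fixed point.

In general, the $p(x,y)$ are finitely many central operators. By the spectral theorem, $1$ is a finite sum of central projections $\pi$ on each of which every $p(x,y)$ has spectrum in an interval of length $\eta$. For small $\eta$, (4) gives
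$$\sum_x\|\pi p(x,y)\|\le\rho+\eta\,\#\Lambda<1.$$
Solve the equation in each summand $\pi\mathcal M$, and add the solutions. $\square$

## 5. Proof of Theorem 2

Write $f=f_1-f_2+i(f_3-f_4)$, where $f_j\ge0$ lies in $L_1\cap L_2$ and $\|f_j\|_1\le\|f\|_1$. By (2), we may thus assume that $f\ge0$. Take $h$ from Lemma 4 and put
$$g=\min(h,t),\qquad u=(h-t)_+,\qquad e=1_{[0,t]}(h).$$
Since $g+u=h=f+Pu$, we have
$$f=g+(I-P)u.$$
As $u\le h^2/t$ is integrable, (7) gives $\tau(g)\le\tau(f)=\|f\|_1$. The functional calculus of $h$, together with $Pu\le h$, gives
$$g^2\le tg,\qquad t(1-e)\le g,\qquad e(Pu)e\le ehe\le g.\tag{8}$$

Let $B=A(I-P)u$, so that $B(x)=\sum_yr(x,y)u(y)$. The entries $r(x,y)$ commute with $\mathcal M$, and $e(x)u(y)e(x)\ge0$. Hence (5) and (8) give
$$\|eBe\|_1\le\sum_{x,y}\big\|r(x,y)\,e(x)u(y)e(x)\big\|_1\le K\,\tau\big(e(Pu)e\big)\le K\,\tau(g).\tag{9}$$

Finally, $Af=Ag+eBe+(1-e)B+eB(1-e)$. By (2), (A1), (8) and (9),
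$$d_{4t}(Af)\le\frac{\|g\|_2^2}{t^2}+\frac{\|eBe\|_1}{t}+2\tau(1-e)\le\frac{(K+3)\,\tau(g)}t\le\frac{(K+3)\|f\|_1}{t}.\qquad\square$$

## 6. Proof of Theorem 1

Let $f\in L_1(\mathcal N)\cap\mathcal N$. For $\delta>0$ and a finite set $\Lambda\subset\mathbb Z^n$, consider the cubes $Q_x=\delta(x+[0,1)^n)$, $x\in\Lambda$. Let $E$ replace a function by its mean on each of these cubes, and by $0$ elsewhere.

We have $\|Ef\|_1\le\|f\|_1$. Also $ETEf\to Tf$ in $L_2$ as $\delta\to0$ and the cubes exhaust $\mathbb R^n$. By (2),
$$d_{2t}(Tf)\le d_t(ETEf)+t^{-2}\|Tf-ETEf\|_2^2.$$
So it suffices to prove the weak type bound for $ETE$, uniformly in $\delta$ and $\Lambda$. The hypotheses and the conclusion are dilation invariant, so we take $\delta=1$. Then $ETE$ acts on functions on $\Lambda$ as the matrix of maps
$$T_{xy}b=\int_{Q_x}T(1_{Q_y}b).$$

*The diagonal entries.* Each $T_{xx}$ has $L_2$ norm at most $\|T\|$ and commutes with right multiplication by $\mathcal M$. If $b\in L_1(\mathcal M)\cap\mathcal M$ has polar decomposition $v|b|$, then
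$$\|T_{xx}b\|_1=\big\|T_{xx}(v|b|^{1/2})\,|b|^{1/2}\big\|_1\le\|T\|\,\|b\|_1.$$
So the diagonal is bounded on $L_1$, and by (2) we may remove it. The remaining matrix $A$ has $L_2$ norm at most $2\|T\|$.

*The other entries.* The entries of $A$ are $a(x,x)=0$ and
$$a(x,y)=\int_{[0,1)^n}\int_{[0,1)^n}k(x+s,y+s')\,ds'\,ds\in\mathcal C\qquad(x\ne y).$$
The size bound in (1) gives $\|a(x,y)\|\lesssim(1+|x-y|)^{-n}$. This includes adjacent cubes, since the inner integral grows only logarithmically as $s$ approaches the boundary of the cube.

If $|x-y|\ge4|z-y|>0$, then
$$|(x+s)-(y+s')|\ge|x-y|-1\ge\tfrac12|x-y|\ge2|z-y|.$$
Integrating the smoothness bound in (1) therefore gives $\|a(x,z)-a(x,y)\|\lesssim|z-y|^\gamma|x-y|^{-n-\gamma}$.

Thus $A$ satisfies (A1)–(A3) after division by $C_{n,\gamma}(1+\|T\|)$, and Theorem 2 completes the proof. $\square$

## 7. Remarks on scope

**No doubling is used.** The geometry of $\Lambda$ enters the proof of Theorem 2 only through $\#S_j\lesssim2^{jn}$. The same proof therefore works on any finite $1$-separated metric space whose balls of radius $R\ge1$ have at most $CR^n$ points, with a constant depending also on $C$. In [2], nondoubling measures require a second decomposition and a specially constructed filtration.

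**Kernel regularity.** Estimate (6) uses both the size bound and the power $\gamma$ in (1). The proof gives the full theorem of [1]. It does not give the extensions to Hörmander-type kernels obtained in [2, 8, 9].
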